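\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\by}{\mathbf y}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\Phin}{\Phi_n^{(k)}}
\newcommand{\Phip}{\Phi^{(k,p)}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[Persistence diagrams for crackle: a short proof]{A Short Proof of the Convergence of Persistence Diagrams for Topological Crackle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
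Far from the origin, a large sample from a heavy-tailed density breaks into small clusters that carry homology. This is called topological crackle. A theorem of Owada and Bobrowski states that the persistence diagram of these clusters converges, in the Fell topology, to the union of a deterministic region and a finite random set. We give a short proof under their hypotheses. Both parts of the limit come from one estimate for the probability that the diagram misses a given set. The estimate follows from differentiating a generating function, and involves only first moments. We also correct the description of the limit: the deterministic region is not a triangle, and the random part is a Poisson cluster process that need not be Poisson.
\end{abstract}

\maketitle

\section{Introduction}

Persistent homology follows the holes in a union of balls around a data set as the radius grows. Each hole appears at one radius and is filled at another, and the plot of these pairs of radii is the persistence diagram. To interpret a diagram, one needs to know what pure noise produces. The homology of random geometric complexes was studied by Kahle \cite{Kahle}, and limit theorems for the diagrams of stationary point processes were proved by Hiraoka, Shirai and Trinh \cite{HST}. Noise with a heavy tail behaves differently, because small groups of outliers keep forming cycles far from the bulk of the sample. This is the \emph{topological crackle} of \cite{ABW,OA}.

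Our subject is the theorem of Owada and Bobrowski \cite{OB} on the persistence diagram of crackle. In their regime there is a critical cluster size $p$. Smaller clusters are abundant and fill a region of the diagram, clusters of size $p$ contribute finitely many points, and larger ones disappear. Their proof, the only one we know, treats the three ranges separately. Size $p$ requires passing to a sample of fixed size and applying Stein's method. Smaller sizes require a variance estimate and a covering argument, and larger sizes a summation over spanning trees. A joint convergence argument then combines the pieces.

We replace these steps by one inequality, Lemma \ref{l:void}. Suppose that a Poisson process has on average $\kappa$ connected subsets of a given kind, and that each such set has a further point nearby with probability at most $\delta$. Then
\[
e^{-\kappa}\le \P(\text{no component is of that kind})\le e^{-\kappa}+\delta .
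\]
The error does not depend on $\kappa$, so abundant and rare clusters are handled together. It remains only to compute $\kappa$.

The inequality has close relatives. Penrose \cite[Theorem 3.1]{Penrose} combines the Mecke formula with Stein's method to count components. Pianoforte and Schulte \cite{PS} use Stein's method to estimate the probability of a zero count uniformly in the mean, and our inequality could be deduced from their bounds. We prove it directly in a few lines, borrowing from Janson \cite{Janson} the idea of differentiating a generating function. Our first moment computation is that of \cite{OB} without the isolation factor. Discarding large components through their connected subsets is a standard device, as in \cite{Kahle}. The use of stability to identify the support of a limiting diagram is taken from \cite{HST}.

One caveat is needed. The explicit description of the limit in \cite{OB} is correct for the smallest value of $p$, but it is false for every larger value, as we show in Proposition \ref{p:shape}. We therefore prove the theorem with the limit corrected. The hypotheses, the mode of convergence and the mean measure of the random part are unchanged. All statements about \cite{OB} refer to its arXiv version of October 2018.

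Section \ref{s:prelim} collects the background. Sections \ref{s:rv} and \ref{s:exp} state the results for regularly varying and exponentially decaying tails. Section \ref{s:proofs} contains the proofs; the whole proof of the main theorem is in Sections \ref{s:notation} and \ref{s:proof.rv}.

\section{Preliminaries}\label{s:prelim}

\subsection{Geometric complexes}
For a finite set $Y\subset\R^d$, let $\cB_r(Y)$ be the union of the open balls of radius $r$ centered at its points. The \v{C}ech complex $\cC_r(Y)$ consists of the subsets of $Y$ whose balls have a common point. By the Nerve Lemma it is homotopy equivalent to $\cB_r(Y)$.

We call $Y$ \emph{connected} if $\cC_1(Y)$ is connected, that is, if the graph joining points at distance less than $2$ is connected. The \emph{components} of a finite set are the vertex sets of the components of this graph.

\subsection{Persistent homology}
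Fix a coefficient field and a degree $k\ge1$. Let $D(Y)$ be the $k$th persistence diagram of $\{\cC_r(Y)\}_{r>0}$. It is a finite collection of birth--death pairs $(x,y)$ with $x<y$, lying in
\[
\Delta:=\{(x,y):0\le x\le y\}.
\]
It is unchanged by translations of $Y$, and $D(tY)=tD(Y)$ for $t>0$. It is empty if $|Y|\le k+1$ and has at most one pair if $|Y|=k+2$. All diagrams are empty if $k\ge d$, so we assume $1\le k<d$.

We use the stability theorem \cite{CEH} in the following form. If $Y$ and $Y'$ are at Hausdorff distance less than $t$, then every $(x,y)\in D(Y)$ with $y-x>2t$ is within $\ell^\infty$-distance $t$ of a pair of $D(Y')$. For $A\subset\Delta$ put
\[
\cH^A:=\{Y: Y\text{ is connected and }D(Y)\cap A\neq\emptyset\}.
\]
Connectedness is an open condition, so stability shows that
\begin{equation}\label{e:open}
\bigl\{(x_1,\dots,x_m):\{x_1,\dots,x_m\}\in\cH^A\bigr\}\ \text{ is open if $A$ is open.}
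\end{equation}

\subsection{Fell topology}
Let $\cF(\Delta)$ be the space of closed subsets of $\Delta$. Its Fell topology is generated by the conditions of meeting a given open set and of missing a given compact set, and is metrizable. Random closed sets $S_n$ converge weakly to $S$, written $S_n\Rightarrow S$, if and only if
\begin{equation}\label{e:fell}
\P(S_n\cap K=\emptyset)\to\P(S\cap K=\emptyset)
\end{equation}
for every compact $K$ such that $\P(S\cap K=\emptyset)=\P(S\cap\Int K=\emptyset)$; see \cite[Chapter 1, Theorem 6.5]{Molchanov}. We call such a $K$ a \emph{continuity set} of $S$. Open sets and interiors are taken relative to $\Delta$.

\section{Main results -- regularly varying tails}\label{s:rv}

\subsection{Definitions}
Let $f$ be a spherically symmetric probability density on $\R^d$, and write $f(r)$ for its value at distance $r$ from the origin. Assume that, for some $\alpha>d$,
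\begin{equation}\label{e:rv}
\lim_{r\to\infty}\frac{f(rt)}{f(r)}=t^{-\alpha},\qquad t>0.
\end{equation}
Let $\cP_n$ be a Poisson process with intensity $nf$, and let $R=R(n)$ and $M=M(n)$ be positive sequences. We measure lengths in units of $M$, and put
\[
\eta_n:=M^{-1}\cP_n,\qquad L_n:=\{x:\|x\|\ge R/M\}.
\]
The persistence diagram of the crackle is the finite random set
\[
\Phin:=\bigcup\bigl\{D(Y):Y\text{ is a component of }\eta_n,\ Y\subset L_n\bigr\}.
\]
This is the set studied in \cite{OB}. (Their display (3.5) rescales by $M$ twice. Their proofs rescale once, as we do.)

For $\by=(y_1,\dots,y_{m-1})\in(\R^d)^{m-1}$ write $(0,\by):=\{0,y_1,\dots,y_{m-1}\}$. For $m\ge2$ define a finite measure on $(\R^d)^{m-1}$ by
\begin{equation}\label{e:nu}
\nu_m(d\by):=\frac{s_{d-1}}{m!\,(\alpha m-d)}\,\one\{(0,\by)\text{ is connected}\}\,d\by,
\end{equation}
where $s_{d-1}$ is the surface area of the unit sphere $S^{d-1}$.

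\subsection{Weak convergence}
The following is Theorem 3.2 of \cite{OB}, with the limit corrected.

\begin{theorem}\label{t:main}
Let $f$ be as above and let $p\ge k+2$ be an integer. Suppose that $R\to\infty$, $M/R\to0$ and
\begin{equation}\label{e:regime}
n^pM^{d(p-1)}R^df(R)^p\to1 .
\end{equation}
Then
\[
\Phin\Rightarrow\Phip\cup B_{k,p-1}\quad\text{in }\cF(\Delta).
\]
\end{theorem}

The two parts of the limit are as follows.
\begin{itemize}
\item $\Phip:=\bigcup_j D(0,\by_j)$, where $\{\by_j\}$ is a Poisson process with intensity measure $\nu_p$. This is a finite random set. With pairs counted by multiplicity, its mean measure is
\begin{equation}\label{e:mean}
\E\,|\Phip\cap A|=\int|D(0,\by)\cap A|\,\nu_p(d\by),
\end{equation}
which is the measure (3.8) of \cite{OB}.
\item $B_{k,m}$ is the closure of the set of all pairs generated by connected sets of at most $m$ points. Sets of exactly $m$ points give the same closure, by stability, since extra points can be placed close to an existing one.
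\end{itemize}

In \cite{OB}, $\Phip$ is taken to be the Poisson process with mean measure \eqref{e:mean}. The set $B_{k,m}$ is described there in words as the region where connected $m$-point sets can produce pairs, but it is defined as the triangle
\[
T_{k,m}:=\{(x,y)\in\Delta: y\le\pi_{k,m}x,\ x\le b_{k,m}\}.
\]
Here $\pi_{k,m}$ is the supremum of death-to-birth ratios over $m$-point sets, and $b_{k,m}$ is the supremum of birth times over connected $m$-point sets.

If $p=k+2$, the deterministic part is empty and each $D(0,\by_j)$ has at most one pair. Then $\Phip$ is Poisson by the mapping theorem, and Theorem \ref{t:main} is exactly the statement of \cite{OB}. The next result compares the two descriptions for larger $p$. It is not used in the proof of convergence.

\begin{proposition}\label{p:shape}
Let $m=p-1\ge k+2$ and $\rho_m:=1/\sin\frac{\pi}{2m-2}$.
\begin{enumerate}
\item[(i)] We have $b_{k,m}=\rho_m$, $\pi_{k,m}>1$ and $B_{k,m}\subset\{y\le\rho_m\}$.
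\item[(ii)] The sets $B_{k,m}$ and $T_{k,m}$ coincide in the strip $\{x\le1\}$.
\item[(iii)] The part of $\Phip$ outside $T_{k,m}$ is a Poisson process if $k=1$. It is not a Poisson process if $k=2$ and $p=5$.
\end{enumerate}
\end{proposition}

By (i), $T_{k,m}$ contains a nonempty open set above the line $y=\rho_m$, where the limit in Theorem \ref{t:main} has only finitely many points. Weak limits are unique, so the statement with the triangle fails for every $p\ge k+3$. By (iii), the change to the random part is also unavoidable.

\section{Exponentially decaying tails}\label{s:exp}

The same proof covers the second class of densities in \cite{OB}. Let $f(x)=\ell(\|x\|)e^{-\psi(\|x\|)}$ be a probability density, where $\psi$ is $C^2$, $\psi'>0$ and $\psi(z)\to\infty$. Assume that $a:=1/\psi'$ satisfies $a'(z)\to0$, so that $a(z)/z\to0$. Assume also that
\[
\frac{\ell(z+a(z)t)}{\ell(z)}\to1\quad\text{as $z\to\infty$, locally uniformly in }t\in\R,
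\]
and that, for some $C$ and $\gamma\ge0$, we have $\ell(zt)/\ell(z)\le Ct^\gamma$ for all $t>1$ and all large $z$.

\begin{theorem}\label{t:exp}
Let $f$ be of this form and let $p\ge k+2$ be an integer. Suppose that $R\to\infty$, $M/R\to0$, $a(R)/M\to c\in(0,\infty]$ and
\[
n^pM^{d(p-1)}a(R)R^{d-1}f(R)^p\to1 .
\]
Then $\Phin\Rightarrow\Phip\cup B_{k,p-1}$ in $\cF(\Delta)$, where the constant factor in \eqref{e:nu} is replaced by
\begin{equation}\label{e:weight}
\frac1{m!}\int_{S^{d-1}}\int_0^\infty e^{-t}\prod_{i=1}^{m-1}e^{-t-\langle\theta,y_i\rangle/c}\,\one\{t+\langle\theta,y_i\rangle/c\ge0\}\,dt\,d\theta .
\end{equation}
\end{theorem}

Here $d\theta$ is surface measure. The weight \eqref{e:weight} is a bounded and strictly positive function of $\by$, and \eqref{e:mean} becomes the mean measure in Theorem 4.2 of \cite{OB}.

\section{Proofs}\label{s:proofs}

\subsection{Notation}\label{s:notation}
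Let $\eta$ be a Poisson process on $\R^d$ with integrable intensity $\lambda$. For a measurable family $\cH$ of nonempty finite sets, put
\[
\Lambda(\cH):=\sum_{m\ge1}\frac1{m!}\int\one\bigl\{\{x_1,\dots,x_m\}\in\cH\bigr\}\prod_{i=1}^m\lambda(x_i)\,dx_i .
\]
The multivariate Mecke formula \cite[Theorem 4.4]{LP}, summed over $m$, says that for measurable $h\ge0$,
\begin{equation}\label{e:mecke}
\E\sum_{\emptyset\ne Y\subset\eta}h(Y,\eta\setminus Y)=\int\E\,h(Y,\eta)\,\Lambda(dY).
\end{equation}
In particular, $\Lambda(\cH)$ is the expected number of subsets of $\eta$ that belong to $\cH$, and it is finite.

The process $\eta_n$ has intensity $\lambda_n(x)=nM^df(Mx)$. We write $\Lambda_n$ for the corresponding measure, and
\[
\eps=\eps_n:=nM^df(R)
\]
for the intensity on the boundary of $L_n$. If $\cH$ is a translation-invariant family of connected sets, put
\[
\cH_{n,m}:=\{Y\in\cH:|Y|=m,\ Y\subset L_n\},\qquad
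\nu_m(\cH):=\nu_m\{\by:(0,\by)\in\cH\}.
\]
In this notation, the definition of $\Phip$ gives
\begin{equation}\label{e:limit.void}
\P(\Phip\cap A=\emptyset)=e^{-\nu_p(\cH^A)}.
\end{equation}
The letter $C$ denotes constants that do not depend on $n$.

\subsection{Regularly varying tails}\label{s:proof.rv}
We need two lemmas. The first holds for any $\eta$ as above.

\begin{lemma}\label{l:void}
Let $\cH$ be a measurable family of connected sets such that $\P(\eta\cap\cB_2(Y)\ne\emptyset)\le\delta$ for all $Y\in\cH$. Let $W=W(\eta)$ be the number of components of $\eta$ that belong to $\cH$, and let $\kappa=\Lambda(\cH)$. Then
\[
e^{-\kappa}\le\P(W=0)\le e^{-\kappa}+\delta .
\]
\end{lemma}

\begin{lemma}\label{l:mean}
Under the assumptions of Theorem \ref{t:main}, the following hold.
\begin{enumerate}
\item[(a)] $\eps\to0$, and for large $n$ we have $\lambda_n(x)\le C\eps$ whenever $\|x\|\ge R/M-2$.
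\item[(b)] For each $m\ge2$ and each measurable translation-invariant family $\cH$ of connected sets,
\[
\Lambda_n(\cH_{n,m})=\eps^{m-p}\bigl(\nu_m(\cH)+o(1)\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l:void}]
A connected set $Y\subset\eta$ is a component exactly when $\eta\setminus Y$ misses $\cB_2(Y)$. Deleting a component leaves the other components unchanged. Hence, for $0<s<1$,
\[
Ws^{W-1}=\sum_{Y\subset\eta,\ Y\in\cH}s^{W(\eta\setminus Y)}\,\one\{(\eta\setminus Y)\cap\cB_2(Y)=\emptyset\}.
\]
By \eqref{e:mecke}, the generating function $G(s):=\E s^W$ satisfies
\[
G'(s)=\int_{\cH}\E\bigl[s^W\,\one\{\eta\cap\cB_2(Y)=\emptyset\}\bigr]\,\Lambda(dY).
\]
Without the indicator, the right-hand side would be $\kappa G(s)$. Therefore
\[
0\le\kappa G(s)-G'(s)\le\kappa\delta .
\]
Multiply by $e^{-\kappa s}$ and integrate over $(0,1)$. Since $G(1)=1$, this gives $0\le G(0)-e^{-\kappa}\le\delta(1-e^{-\kappa})$, and $G(0)=\P(W=0)$.
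\end{proof}

\begin{proof}[Proof of Lemma \ref{l:mean}]
Fix $\beta\in(d,\alpha)$. By the uniform convergence theorem and Potter's bound \cite[Theorems 1.5.2 and 1.5.6]{BGT}, the convergence in \eqref{e:rv} is locally uniform in $t>0$, and for large $n$
\begin{equation}\label{e:potter}
f(Rt)/f(R)\le Ct^{-\beta},\qquad t\ge1/2.
\end{equation}
Put $V:=(R/M)^d$. Then $V\to\infty$, and \eqref{e:regime} says that $V\eps^p\to1$. So $\eps\to0$, and the rest of (a) follows from \eqref{e:potter}.

For (b), let $\phi_n(u):=\one\{\|u\|\ge1\}f(Ru)/f(R)$. The substitution $x_1=Ru/M$, $x_{i+1}=x_1+y_i$ gives
\[
\Lambda_n(\cH_{n,m})=\frac{V\eps^m}{m!}\iint\one\{(0,\by)\in\cH\}\,\phi_n(u)\prod_{i=1}^{m-1}\phi_n\Bigl(u+\frac MRy_i\Bigr)\,du\,d\by .
\]
Connectedness confines $\by$ to a bounded set. The product of the $m$ factors $\phi_n$ tends to $\|u\|^{-\alpha m}$ for $\|u\|>1$. By \eqref{e:potter} it is at most $C\|u\|^{-\beta}\one\{\|u\|\ge1\}$, which is integrable. Since $\int_{\|u\|>1}\|u\|^{-\alpha m}du=s_{d-1}/(\alpha m-d)$ and $V\eps^p\to1$, dominated convergence gives (b).
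\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Write $B:=B_{k,p-1}$ and $S:=\Phip\cup B$.

\smallskip\noindent
\textbf{Part I} (the probability of missing a set).
A connected set with more than $p$ points has a connected subset with exactly $p+1$ points, obtained by removing leaves from a spanning tree. By Lemma \ref{l:mean}(b), the expected number of connected $(p+1)$-point subsets of $\eta_n\cap L_n$ is $O(\eps)$. So, outside an event of probability $O(\eps)$, every component in $L_n$ has at most $p$ points.

Let $A\subset\Delta$ be open or compact. Outside that event, $\Phin$ misses $A$ exactly when no component belongs to $\bigcup_{m=2}^p\cH^A_{n,m}$. For $Y$ in this family, $\cB_2(Y)$ is a union of at most $p$ balls of radius $2$, on which $\lambda_n\le C\eps$ by Lemma \ref{l:mean}(a). Thus Lemma \ref{l:void} applies with $\delta=O(\eps)$. Together with Lemma \ref{l:mean}(b), it gives
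\begin{equation}\label{e:key}
\P(\Phin\cap A=\emptyset)=\exp\Bigl(-\sum_{m=2}^p\Lambda_n(\cH^A_{n,m})\Bigr)+O(\eps),
\end{equation}
where the $m$th term of the sum is $\eps^{m-p}(\nu_m(\cH^A)+o(1))$.

\smallskip\noindent
\textbf{Part II} (the limit).
We check \eqref{e:fell} for a compact continuity set $K$ of $S$.

Suppose that $K$ misses $B$. Then $\cH^K_{n,m}$ is empty for $m<p$. By \eqref{e:key} and \eqref{e:limit.void},
\[
\P(\Phin\cap K=\emptyset)\to e^{-\nu_p(\cH^K)}=\P(S\cap K=\emptyset).
\]

Suppose that $K$ meets $B$, and let $A:=\Int K$. Since $K$ is a continuity set, $S$ meets $A$ almost surely. But $\Phip$ is empty with positive probability, so $A$ meets $B$. Being open, $A$ then contains a pair generated by a connected set of some size $m<p$. By \eqref{e:open}, $\nu_m(\cH^A)>0$, so the $m$th term in \eqref{e:key} tends to infinity. Hence
\[
\P(\Phin\cap K=\emptyset)\le\P(\Phin\cap A=\emptyset)\to0=\P(S\cap K=\emptyset).\qedhere
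\]
\end{proof}

\subsection{Exponentially decaying tails}

\begin{proof}[Proof of Theorem \ref{t:exp}]
The preceding proof used $f$ only through Lemma \ref{l:mean} and the fact that each $\nu_m$ is finite, with a positive density on connected configurations. So it suffices to prove that lemma in the present setting.

Put $V:=a(R)R^{d-1}/M^d$. Since $d\ge2$ and $c>0$, we have $V\to\infty$. By assumption $V\eps^p\to1$, so $\eps\to0$. Define
\[
F_n(t):=\frac{f(R+a(R)t)}{f(R)}
=\frac{\ell(R+a(R)t)}{\ell(R)}\exp\Bigl(-\int_0^t\frac{a(R)\,ds}{a(R+a(R)s)}\Bigr).
\]
Let $\tau_n:=\sup_{z\ge R/2}|a'(z)|$, which tends to $0$. Whenever $R+a(R)s\ge R/2$, we have $|a(R+a(R)s)/a(R)-1|\le\tau_n|s|$. Hence $F_n(t)\to e^{-t}$ locally uniformly on $\R$. Moreover, with $N:=\gamma+d+1$, for large $n$ and all $t\ge0$,
\begin{equation}\label{e:potter2}
F_n(t)\le C(1+t)^\gamma(1+t/N)^{-N}\le C(1+t)^{-d-1}.
\end{equation}
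Since $M/a(R)$ is bounded, these two facts give (a).

For (b), substitute $Mx_1=(R+a(R)t)\theta$ and $x_{i+1}=x_1+y_i$, and define $t_i$ by $M\|x_{i+1}\|=R+a(R)t_i$. Then
\begin{multline*}
\Lambda_n(\cH_{n,m})=\frac{V\eps^m}{m!}\int\one\{(0,\by)\in\cH\}\int_{S^{d-1}}\int_0^\infty\Bigl(1+\frac{a(R)}Rt\Bigr)^{d-1}\\
\times F_n(t)\prod_{i=1}^{m-1}F_n(t_i)\one\{t_i\ge0\}\,dt\,d\theta\,d\by .
\end{multline*}
Expanding the norm gives
\[
t_i=t+\frac M{a(R)}\bigl(\langle\theta,y_i\rangle+O(M/R)\bigr)\to t+\langle\theta,y_i\rangle/c .
\]
So the inner integrand converges almost everywhere to that of \eqref{e:weight}. By \eqref{e:potter2} it is at most $C(1+t)^{-2}$, and dominated convergence gives (b).
\end{proof}

\subsection{The shape of the limit}
This subsection only compares our limit with the one stated in \cite{OB}.

\begin{proof}[Proof of Proposition \ref{p:shape}]
(i) We first bound death times through the convex hull, as in \cite[Theorem 5.5]{BCM}. Let $Y$ be a connected $m$-point set, and let $z\notin\cB_{\rho_m}(Y)$. If $u,v\in Y$ subtend an angle $\varphi$ at $z$, then $\|u-v\|\ge2\rho_m\sin(\varphi/2)$. So $\|u-v\|<2$ implies $\varphi<\pi/(m-1)$. A spanning tree of $Y$ therefore has total angular length less than $\pi$ as seen from $z$. Every vertex is then at an angle less than $\pi/2$ from the midpoint of a path of greatest angular length in the tree. Thus $Y$ lies in an open half-space whose boundary contains $z$, and $z\notin\conv Y$.

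Hence $\conv Y\subset\cB_r(Y)$ for $r\ge\rho_m$. Moving a point straight to its nearest point in $\conv Y$ increases none of its distances to the points of $Y$. So $\cB_r(Y)$ deformation retracts onto $\conv Y$, and all death times are at most $\rho_m$.

Next we produce late births. Fix $\rho<\rho_m$ and $r\in(\rho\cos\frac\pi{2m-2},\rho)$. Place $m$ equally spaced points on a semicircle of radius $\rho$ about the origin of $\R^{k+1}\subset\R^d$, including its endpoints $u$ and $v=-u$. This set $Y$ is connected. The complex $\cC_r(Y)$ is the union of the full simplices on $Y\setminus\{u\}$ and $Y\setminus\{v\}$, so it is contractible. Both properties survive small perturbations.

Perturb $Y$ within the sphere of radius $\rho$ as follows. Move $k$ of the inner points to positions $z_1,\dots,z_k$ that form a basis of $\R^{k+1}$ with $u$. Then move $v$ to the direction of $-(u+t\sum_iz_i)$, with $t>0$ small. The origin is now interior to $\conv Y$ in $\R^{k+1}$. In that space, $\cB_\rho(Y)$ contains a small sphere around the origin but not the origin itself. So $H_k(\cC_\rho(Y))\ne0$, and $D(Y)$ has a pair with birth time at least $r$. In particular $\pi_{k,m}>1$. Letting $r\uparrow\rho$ and $\rho\uparrow\rho_m$ gives $b_{k,m}=\rho_m$.

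\smallskip
(ii) Clearly $B_{k,m}\subset T_{k,m}$. It suffices to show that $(x,qx)\in B_{k,m}$ for $0<x<1$ and $1<q<\pi_{k,m}$. Let $\pi(Y)$ be the largest death-to-birth ratio in $D(Y)$, or $1$ if $D(Y)$ is empty. Let $j\le m$ be the least size of a set with $\pi(Y)\ge q$. Birth times are at least half the smallest interpoint distance, so by stability $\pi$ is continuous on the space of $j$-tuples of distinct points. This space is path connected because $d\ge2$, and $\pi=1$ on collinear tuples. Hence some $j$-point set $Y$ has $\pi(Y)=q$. After scaling, $(x,qx)\in D(Y)$.

For $r$ slightly larger than $x$, some $k$-cycle of $\cC_r(Y)$ does not bound in $\cC_{qx}(Y)$. The same is true of its part in some component of $\cC_r(Y)$. The vertex set $Z$ of that component has $\pi(Z)\ge q$, so $Z=Y$ by minimality. As $r<1$, the set $Y$ is connected.

\smallskip
(iii) Let $k=1$. By the mapping theorem it suffices to show that a connected $p$-point set $Y$ with distinct interpoint distances has at most one pair outside $T_{1,m}$. Each pair $(x,y)\in D(Y)$ is created by its own edge $e$, which has length $2x$ and is not in the minimal spanning tree of $Y$. The death time $y$ is the infimum of the radii at which some cycle formed by $e$ and shorter edges bounds. Let $Z$ be the vertex set of the tree path joining the ends of $e$. Then $Z$ is connected, $e$ closes a cycle of shorter edges in $Z$, and the corresponding infimum for $Z$ is at least $y$. So $D(Z)$ contains a pair $(x,y')$ with $y'\ge y$. If $Z\ne Y$, it follows that $(x,y)\in T_{1,m}$. Finally, $Z=Y$ for at most one edge $e$.

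Now let $k=2$ and $p=5$, so that $d\ge3$ and $b_{2,4}=\rho_4=2$. Write $r(\sigma)$ for the radius of the smallest ball containing $\sigma$, which is the time at which the simplex $\sigma$ appears. Place $u,z_1,z_2,z_3,v$ in this order on a circle of radius $5/2$, at steps of $46^\circ$. This set $Y$ is connected, since $5\sin23^\circ<2$. Since $\frac52\sin69^\circ<2.4<\frac52\sin88^\circ$, we have
\begin{equation}\label{e:ex1}
\max\bigl\{r(Y\setminus\{u\}),\,r(Y\setminus\{v\})\bigr\}<2.4<r(\{u,v\}).
\end{equation}
The triangles $uvz_i$ are acute, so $r_i:=r(\{u,v,z_i\})$ is their circumradius $5/2$. Rotate $z_1,z_2,z_3$ about the line $uv$ through small distinct angles. The three circumcenters become distinct. Smallest enclosing balls are unique, so
\begin{equation}\label{e:ex2}
\max_ir_i<\min_{i\ne j}r(\{u,v,z_i,z_j\}).
\end{equation}
A further small perturbation keeps connectedness, \eqref{e:ex1} and \eqref{e:ex2}, and makes $r_1<r_2<r_3$.

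The complex $\cC_{2.4}(Y)$ consists of two solid tetrahedra with a common face, and is contractible. The next simplex to appear is the edge $uv$, which creates a loop. The triangle $uvz_1$ fills this loop. Then $uvz_2$ and $uvz_3$ each create a $2$-cycle, before any new tetrahedron appears. So $D(Y)$ has two pairs with distinct birth times $r_2,r_3>2$. Take disjoint open neighborhoods $A_1,A_2$ of them outside $T_{2,4}$. By \eqref{e:open}, $\nu_5(\cH^{A_1}\cap\cH^{A_2})>0$. By \eqref{e:limit.void}, the events that $\Phi^{(2,5)}$ misses $A_1$ and that it misses $A_2$ are then dependent. For a Poisson process they would be independent.
\end{proof}

\end{document}
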